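\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\cP}{\mathcal{P}}

\title{A Short Proof of the Quad Partitioning Theorem\\ for Harmonic Cross Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cross fields are widely used to guide quadrilateral (quad) meshing. A theorem of Viertel and Osting says that the separatrices of a boundary-aligned canonical harmonic cross field with indices at most $1/4$ cut a simply connected domain into four-sided regions, with one T-junction for each separatrix that has to be truncated. We prove this in two steps: (i) the field is the axis grid of a flat metric of finite area, and (ii) one side of a region, pushed inward, sweeps out the whole region as a rectangle. Neither step needs the Poincar\'e--Bendixson theorem, an index count, or a study of limit cycles. The original statement requires one correction: the separatrices to be truncated are the infinite ones, rather than those converging to a limit cycle. An example on the unit disk shows that this correction is necessary.
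\end{abstract}

\section{Introduction}
A \emph{cross field} assigns two perpendicular lines to each point of a planar domain, apart from finitely many singularities. One way to mesh the domain is to align such a field with the boundary, cut along the streamlines that leave the singularities, and put a grid on each piece \cite{KLF}. For this to work, the cutting must stop and the pieces must have four sides.

Viertel and Osting \cite{VO} gave such a guarantee for the canonical harmonic cross fields of Ginzburg--Landau theory. Their main result concerns a boundary-aligned field of this kind, with all indices at most $1/4$, on a bounded, simply connected domain with piecewise smooth boundary. It has two parts. If no separatrix converges to a limit cycle, the separatrices and the boundary form a quad layout \cite[Theorem 5.4]{VO}. In general, truncating the separatrices that do converge to a limit cycle gives a quad layout with exactly one T-junction for each of them \cite[Theorem 5.7]{VO}.

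\subsection{Contributions}
We obtain both parts at once, as Theorem~\ref{thm:main}, from two lemmas. Lemma~\ref{lem:flat} straightens the field by a change of metric. Lemma~\ref{lem:sweep} shows that when no further separatrix can be traced to the curves already drawn, every region is a rectangle. This gives the shape of the regions and the termination of the tracing together. It also excludes the annular regions that the proofs in \cite{VO} leave open.

Two points about the statement should be made at the outset. First, \cite{VO} uses the claim that a separatrix which does not converge to a limit cycle is finite. This claim is false, and Section~\ref{sec:example} gives a counterexample to both theorems as printed. We therefore prove them with ``is infinite'' in place of ``converges to a limit cycle.'' Whenever the printed statements are true, they follow from ours (Remark~\ref{rem:printed}).

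Second, we work directly on a domain with corners, whereas \cite{VO} first rounds the corners in order to quote results about smooth domains. Our proof does not need that step. For completeness, Section~\ref{sec:rounded} transfers the conclusion to the fields that rounding produces.

\section{Previous Work}
We recall the earlier proof and the sources of the ideas used here.

\subsection{Cross Field Guided Meshing}
The proof in \cite{VO} begins with three lemmas on the field near a singularity. It then applies Schwartz's Poincar\'e--Bendixson theorem \cite{Sch} on a branched cover and counts corners with the Poincar\'e--Hopf theorem, following Myles, Pietroni, and Zorin \cite{MPZ}. Two further results, each proved by cases, find curves on which spiraling separatrices can stop \cite[Theorem 5.5 and Corollary 5.6]{VO}. Later papers such as \cite{VOS,DQW} rely on these conclusions, and we know of no shorter proof of them.

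Stopping a trace on an earlier one is the idea of the motorcycle graph, used for quad meshes by Eppstein et al.\ \cite{EGKT}. It is applied to cross fields in \cite{MPZ}, where an auxiliary grid ensures termination, and to seamless parameterizations by Campen, Bommes, and Kobbelt \cite{CBK}. The latter is the construction closest to ours. A motorcycle graph also truncates finite separatrices, so it does not give the required number of T-junctions.

\subsection{Flat Metrics}
The link between harmonic cross fields and flat cone metrics is known; see Bunin \cite{Bun} and Jezdimirovi\'c et al.\ \cite{Jez}. Ma et al.\ \cite{Ma} point out that their energy-minimizing fields are integrable on simply connected domains. Lei et al.\ \cite{Lei} describe quad meshes by quartic differentials and note that such differentials can have infinite trajectories. Lemma~\ref{lem:flat} adapts the classical normal form of a quadratic differential \cite{Str}. Lemma~\ref{lem:sweep} adapts the first-return argument behind strip decompositions \cite{Str} and Veech's zippered rectangles \cite{Vee}. Our contribution is to show that these two tools suffice for the partitioning theorem. Both lemmas are proved below.

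\section{Basic Definitions}

\begin{assumption}\label{as:dom}
The domain $D\subset\mathbb C$ is bounded and simply connected. Its boundary is a piecewise smooth Jordan curve with positive interior angles, oriented counterclockwise.
\end{assumption}

\subsection{Quad Layouts}
A \emph{quad layout} is a finite graph of curves in $\overline D$, containing $\partial D$, whose faces are open disks with four sides. A \emph{T-junction} is a node that lies in the interior of a side of a face. As in \cite{VO}, sides need only be piecewise smooth.

\subsection{Cross Fields}
A cross $\{\pm e^{i\theta},\pm ie^{i\theta}\}$ is represented by the number $u=e^{4i\theta}$. We call $\theta$ its \emph{angle}.

\begin{definition}\label{def:field}
A \emph{canonical harmonic cross field} on $D$ is a field represented by
\begin{equation}\label{eq:u}
u(z)=e^{i\varphi(z)}\prod_{j=1}^n\left(\frac{z-a_j}{|z-a_j|}\right)^{d_j}.
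\end{equation}
Here the $a_j\in D$ are distinct, the $d_j$ are integers, and $\varphi$ is bounded and harmonic in $D$ and continuous up to $\partial D$ except at corners. The field is \emph{boundary-aligned} if its cross contains the unit tangent at every smooth point of $\partial D$.
\end{definition}

On a smooth domain, \eqref{eq:u} is the formula of Bethuel, Brezis, and H\'elein \cite[Corollary I.1]{BBH} that is used in \cite{VO}.

\begin{definition}
The \emph{index} of $a_j$ is $d_j/4$, and all other points of $D$ have index zero. At a point $p\in\partial D$ with interior angle $\alpha$, let $\Delta\theta$ be the limit of $\theta$ along the side arriving at $p$ minus its limit along the side leaving $p$, for a branch of $\theta$ that is continuous in $D$ near $p$. The index of $p$ is
\begin{equation}\label{eq:index}
\frac{\pi-\alpha+\Delta\theta}{2\pi},
\end{equation}
which is a multiple of $1/4$ for a boundary-aligned field. The points of nonzero index are the \emph{singularities}. They form a finite set $Z$, and the other points of $\overline D$ are \emph{regular}.
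\end{definition}

\subsubsection{Streamlines}
A \emph{streamline} follows a continuous choice of one direction of the cross. It ends only if it reaches $Z$ or runs into $\partial D$. A \emph{separatrix} is a streamline that starts at a singularity. It is \emph{finite} if it ends and \emph{infinite} otherwise. We write $\cP$ for the set of infinite separatrices. A \emph{limit cycle} is a closed streamline onto which another streamline spirals.

\section{Flat Geometry and Quad Layout Structure}
Throughout this section, $D$ satisfies Assumption~\ref{as:dom} and $f$ is a boundary-aligned canonical harmonic cross field on $D$ with all indices at most $1/4$.

\subsection{Behavior of the Field Near a Point}
We use one standard fact about conformal maps \cite[Theorem 3.9]{Pom}. Let $\psi$ map the upper half-plane conformally onto $D$, with $\psi(0)$ a boundary point of interior angle $\alpha$. Then $\psi'(\zeta)\,\zeta^{1-\alpha/\pi}$ is continuous and nonzero near $0$ in the closed half-plane.

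\begin{lemma}\label{lem:flat}
There is a metric on $\overline D$ in which each point $p$ of index $d/4$ has a neighborhood made of Euclidean quarter-disks glued side to side around $p$. There are $4-d$ of them if $p\in D$, and $2-d$ if $p\in\partial D$. In each quarter-disk the cross is parallel to the two straight sides.
\end{lemma}

\begin{proof}
Since $D$ is simply connected, $\varphi=\Imag H$ for a holomorphic function $H$. Set
\begin{equation}\label{eq:q}
q(z)=e^{-H(z)}\prod_j(z-a_j)^{-d_j},
\end{equation}
and take the metric $|q|^{1/4}|dz|$. A local primitive $w$ of $q^{1/4}$ is a local isometry to the Euclidean plane. It sends the cross to the axis directions, because $qu>0$.

Write $z=p+\zeta$ and $\mu=d/4$ if $p\in D$. Write $z=\psi(\zeta)$, with $\psi(0)=p$, and $\mu=d/2$ if $p\in\partial D$. We claim that
\begin{equation}\label{eq:normal}
\frac{dw}{d\zeta}=\zeta^{-\mu}e^{b(\zeta)},\qquad b\text{ holomorphic near }0 .
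\end{equation}
For $p\in D$ this is immediate from \eqref{eq:q}. For $p\in\partial D$, the function $\arg(dw/d\zeta)=\arg\psi'-\theta\circ\psi$ is bounded and harmonic near $0$. By alignment it is a constant multiple of $\pi/2$ on each half of the real axis near $0$. Choose the branch for which it is $0$ on the positive half. By \eqref{eq:index}, it is then $\alpha-\pi-\Delta\theta=-\mu\pi$ on the negative half. So $\arg(dw/d\zeta)+\mu\arg\zeta$ vanishes on both halves. It extends harmonically across them by reflection, and across $0$ because it is bounded. This gives \eqref{eq:normal}, with $b$ real on the real axis.

Since $\mu<1$, termwise integration gives $w=\zeta^{1-\mu}g(\zeta)$ with $g$ holomorphic and $g(0)\neq0$. Thus $w=\xi^{1-\mu}$ in the local coordinate $\xi=\zeta g^{1/(1-\mu)}$. In the boundary case $g$ is positive on the real axis, so $\xi$ preserves the half-plane. A small disk in $\xi$ splits into $4(1-\mu)$ equal sectors, and a small half-disk into $2(1-\mu)$, each of which $w$ maps onto a quarter-disk with sides on the axes.
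\end{proof}

From now on, lengths, angles, and areas refer to this metric. The area of $\overline D$ is finite by compactness. Streamlines are straight, and two that meet at a regular point are perpendicular there or coincide. The separatrices start along the sides of the quarter-disks, so there are finitely many.

\subsection{Partitioning into Rectangles}
The layout is built by Algorithm~\ref{alg:main}. Its loop runs at most $|\cP|$ times. We must show that it leaves no separatrix undrawn and that the faces have four sides.

\begin{algorithm}[ht]
\caption{Cutting $D$ along separatrices.}\label{alg:main}
\begin{algorithmic}
\STATE Let $G$ be the union of $\partial D$ and all finite separatrices.
\WHILE{some undrawn $s\in\cP$ meets $G$ after leaving its singularity}
\STATE Draw $s$: add to $G$ the arc of $s$ up to the first such meeting.
\ENDWHILE
\end{algorithmic}
\end{algorithm}

Initially no arc of $G$ ends at a regular point of $D$. A newly drawn $s$ lies on a different streamline from all earlier arcs, because a streamline that starts at a singularity in both directions is finite. So where $s$ stops, the old graph has no branch parallel to $s$. By induction, $G$ is a straight segment, a T, or a cross near each of its regular points, and each pass turns one straight point in $D$ into a T while leaving the earlier T's unchanged. In particular:
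\begin{itemize}
\item[(A)] If an open streamline segment outside $G$ has an endpoint at a regular point of $G$, then $G$ passes through that point perpendicularly and continues on both sides.
\end{itemize}
Once the loop has stopped, we also have:
\begin{itemize}
\item[(B)] No open streamline segment outside $G\cup Z$ has one end in $Z$ and the other in $G\cup Z$.
\end{itemize}
Indeed, such a segment would begin an undrawn separatrix that is finite or meets $G$.

\begin{lemma}\label{lem:sweep}
When Algorithm~\ref{alg:main} stops, each component $F$ of $D\setminus(G\cup Z)$ is isometric to an open rectangle whose sides follow the field and lie in $G$.
\end{lemma}

\begin{proof}
\emph{The base.} Take a short segment of $G$ bordering $F$, oriented with $F$ on its left. Prolong it in both directions until it reaches $Z$ or a point where a branch of $G$ leaves to the left. By (A) it remains in $G$. The result, $e$, is an open arc of finite length or a closed streamline.

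\emph{The height.} For $x\in e$, let $\Phi(x,y)$ be the point at distance $y$ along the streamline leaving $x$ to the left. Let $h(x)\in(0,\infty]$ be the first $y>0$ at which this point lies in $G\cup Z$. A segment avoiding $Z$ can be translated slightly sideways, so $h$ is lower semicontinuous and $\Phi$ is a local isometry from $R=\{(x,y):0<y<h(x)\}$ into $F$. It is at most four-to-one, since we recover $(x,y)$ from $\Phi(x,y)$ and the direction of travel by going back to $G$. Hence
\[
\int_e h(x)\,dx\le 4\operatorname{area}(D)<\infty,
\]
and $h$ takes some finite value $c$.

Wherever $h(x)$ is finite, the point $\Phi(x,h(x))$ is regular by (B). By (A), $h$ is then constant near $x$. So the set $\{h=c\}$ is open. It is also closed, since at a limit point $h\le c$ is finite and hence locally constant. Thus $h\equiv c$, and both the bottom and the top of $R=e\times(0,c)$ map into $G$.

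If $e$ were a closed streamline, the top would be one too. The only possible closed streamline in $G$ is $\partial D$. Then $\Phi\colon R\to D$ would be a proper local homeomorphism, and so a covering of a simply connected domain by a cylinder. This is impossible, so $R$ is a rectangle.

\emph{The other two sides.} Being Lipschitz, $\Phi$ extends to $\overline R$. It maps each vertical side to a chain of streamline segments joined at points of $Z$. Suppose such a side is not mapped into $G$, and let $\sigma$ be a maximal open piece of it whose image avoids $G\cup Z$. By (B), the lower end of $\sigma$ is a regular point of $G$. If this end is above the base, (A) gives a branch of $G$ entering $\Phi(R)$. If it is on the base, the choice of $e$ gives a branch of $G$ along $\sigma$. Both are impossible. Hence $\Phi(\partial R)\subset G$.

It follows that $\Phi\colon R\to F$ is proper, so it is the universal covering of $F$. A deck transformation is an isometry of the rectangle $R$, so it fixes the center and is the identity. Therefore $\Phi$ is an isometry onto $F$.
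\end{proof}

\begin{theorem}\label{thm:main}
Let $D$ satisfy Assumption~\ref{as:dom}, and let $f$ be a boundary-aligned canonical harmonic cross field on $D$ with all indices at most $1/4$. Whatever choices it makes, Algorithm~\ref{alg:main} draws every infinite separatrix and produces a quad layout with exactly $|\cP|$ T-junctions. In particular, if all separatrices are finite, then together with $\partial D$ they form a quad layout without T-junctions.
\end{theorem}

\begin{proof}
An undrawn separatrix would enter one of the rectangles of Lemma~\ref{lem:sweep} and reach its boundary, which lies in $G$. The loop would then not have stopped. So every separatrix is drawn, $Z\subset G$, and the rectangles are the faces of $G$. Each quarter-disk at a singularity is now a corner of a face, as is each quarter-disk at a crossing or at a point where a separatrix runs into $\partial D$. The T-junctions are therefore exactly the T's made by the $|\cP|$ passes of the loop.
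\end{proof}

\begin{remark}\label{rem:printed}
The field $f$ has no limit cycles, because the nearby parallels of a closed streamline are closed. So the algorithm of \cite{VO} truncates nothing, and Theorems 5.4 and 5.7 of \cite{VO}, read literally, both assert that the untruncated separatrices form a quad layout. If $\cP=\emptyset$, this is Theorem~\ref{thm:main}. If $\cP\neq\emptyset$, it is false, since an infinite separatrix does not fit in a finite graph.
\end{remark}

\subsection{Treating Rounded Corners}\label{sec:rounded}
The proof of Theorem~\ref{thm:main} is complete, and this subsection only reconciles two conventions. In \cite[Section 3.3]{VO}, a cap of size $\varepsilon\ll1$ is cut off at each corner. On the cap, the angle of the field is an affine function of the polar angle. On the remaining smooth domain, the field is canonical harmonic with matching boundary values. The resulting field $f_\varepsilon$ need not be harmonic across the cuts.

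Let $f$ be the field of Definition~\ref{def:field} with the same $a_j$, the same $d_j$, and the same values of $\varphi$ on $\partial D$. Near a corner, the affine function minus the angle of $f$ is bounded and harmonic, with boundary values tending to zero, so it tends to zero at the corner. Thus the angles of $f_\varepsilon$ and $f$ differ by $o(1)$ on the caps as $\varepsilon\to0$, and everywhere by the maximum principle. The following stability statement therefore covers the boundary-aligned fields $f_\varepsilon$ for small $\varepsilon$. It uses its own truncation rule, and we make no claim about the order of truncation in \cite{VO}.

\begin{proposition}\label{prop:stable}
Let $\tilde f$ be a boundary-aligned cross field with the same singularities and indices as $f$. Suppose it has the form \eqref{eq:u} near each singularity and corner, and is locally Lipschitz elsewhere. There is a $\delta>0$, depending only on $f$, with the following property. If the angles of $\tilde f$ and $f$ differ by less than $\delta$, then $\partial D$, the finite separatrices of $\tilde f$, and suitable initial arcs of its infinite ones form a quad layout with exactly one T-junction per infinite separatrix. If $\tilde f$ has no infinite separatrix, the bound on the angles is not needed.
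\end{proposition}

\begin{proof}
The proof of Lemma~\ref{lem:flat} also describes $\tilde f$ near each singularity and corner. The two fields have equally many, equally spaced separatrices at each singularity. In the metric of $f$, a streamline of $\tilde f$ keeps within angle $\delta$ of one axis direction. So each separatrix of $f$ has a corresponding separatrix of $\tilde f$, which follows any given initial arc as closely as we like when $\delta$ is small.

We claim that, for some $L$, every infinite separatrix $s$ of $\tilde f$ crosses the first $L$ units of a separatrix of $\tilde f$ at arbitrarily late times. Choose $r$ so that the balls of radius $10r$ about $Z$ are disjoint neighborhoods as in Lemma~\ref{lem:flat}. If $s$ traverses one of them and passes within $r$ of its center, then for small $\delta$ it sweeps an angle greater than $3\pi/4$ about the center. It therefore crosses a separatrix inside the ball. Now start at any point at distance at least $r$ from $Z$, in any of the four directions. By Theorem~\ref{thm:main}, the streamline of $f$ either enters an open ball of radius $r$ about $Z$, or meets $\partial D$ or a separatrix perpendicularly at a regular point. Each event persists for $\tilde f$ and for nearby starting points if $\delta$ is small. Compactness gives one $\delta$ and one $L$ for all starting points. Since $s$ never runs into $\partial D$, the claim follows.

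Draw $\partial D$, the finite separatrices, and the first $L$ units of each infinite one. Then prolong the infinite ones in turn, each by a positive length, to their next contact with the drawing. The arcs lie on distinct streamlines, so each prolonged arc ends in its own T.

For the faces we use the count of \cite{MPZ,VO}. By the Poincar\'e--Hopf theorem for cross fields \cite{RVLL}, the interior and corner indices of a region bounded by streamlines sum to its Euler characteristic $\chi$. A face contains no singularity, and each of its corners is one quarter-disk, of index $1/4$. So it has $4\chi$ corners, and it is a four-sided disk or an annulus without corners. The latter would be bounded by two closed streamlines, but the only possible one in the drawing is $\partial D$.
\end{proof}

\section{An Example with an Infinite Separatrix}\label{sec:example}
We now show that the correction to the statement is needed. The example uses an irrational twist, a familiar source of nonclosing trajectories on flat surfaces. Its domain is smooth, so it does not depend on any convention about corners.

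\begin{proposition}
There is a boundary-aligned canonical harmonic cross field on the unit disk, with all indices at most $1/4$, that has an infinite separatrix and no limit cycle.
\end{proposition}

\begin{proof}
Fix an irrational number $\beta$, and take the cylinder $(\mathbb R/4\mathbb Z)\times[0,1]$ with coordinates $(x,y)$. Close the top with a unit square whose corners are at $x\equiv0\pmod 1$. Close the bottom with a unit square whose corners are at $x\equiv\beta\pmod 1$. Slit the cylinder along $\{1/2\}\times[1/4,3/4]$, and glue one end of the tube $(\mathbb R/\mathbb Z)\times[0,1]$ to the two lips of the slit.

The result $X$ is a closed topological disk with a flat metric and a straight boundary. It has eight cone points of angle $3\pi/2$ at the corners of the squares, and two of angle $3\pi$ at the ends of the slit. The Euclidean coordinates $w$ of the pieces differ by maps $w\mapsto i^m w+\text{const}$, so $(dw)^4$ is defined on all of $X$.

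By the uniformization theorem, $X$ is conformally equivalent to the closed unit disk, analytically up to the boundary. Write $(dw)^4=q(z)\,(dz)^4$. At a cone point of angle $k\pi/2$, a local coordinate is $w^{4/k}$, so $q$ has order $k-4$ there. It has no other zeros or poles. Hence $q$ has the form \eqref{eq:q}, with eight $d_j$ equal to $1$ and two equal to $-2$. With $\varphi=\Imag H$, formula \eqref{eq:u} defines a canonical harmonic cross field whose crosses are the axis directions of $X$. It is boundary-aligned, and by Remark~\ref{rem:printed} it has no limit cycle.

Follow the separatrix that descends from $(0,1)$. Modulo $1$, crossing the bottom square sends $x$ to $2\beta-x$, and crossing the top square sends $x$ to $-x$. The separatrix therefore runs alternately down and up the cylinder at
\[
x\equiv 0,\ 2\beta,\ -2\beta,\ 4\beta,\ -4\beta,\ \dots\pmod 1 .
\]
None of these values is congruent to $\beta$ or $1/2$, and only the first is congruent to $0$. So the separatrix never reaches the slit or a cone point, and it is infinite.
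\end{proof}

This separatrix accumulates at singularities. That is why the appeal to \cite{Sch} in \cite{VO} does not apply to it: Schwartz's theorem yields a closed orbit only from a limit set that contains no singular point.

\section{Discussion and Future Directions}
We have derived the partitioning theorem from one property of a harmonic cross field, namely that it is the grid of a flat metric of finite area. The proof also supplies a conformal map of each face onto a rectangle, with streamlines as grid lines, which is what the last stage of meshing requires. The bound on the indices was used only to ensure $\mu<1$ in Lemma~\ref{lem:flat}. Theorem~\ref{thm:main} therefore also holds with interior indices $1/2$ and $3/4$, although these give nodes of valence two and one.

On a domain with holes, the harmonic conjugate of $\varphi$ may have periods, and the metric is then defined only up to a local scale factor. The area bound in Lemma~\ref{lem:sweep} is lost and limit cycles become possible, as they do for discretized fields. Proposition~\ref{prop:stable} allows limit cycles, but only for fields close to a flat one. An explicit value of $\delta$ would be a step toward a guarantee for computed fields.

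\end{document}
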